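\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\Ac}{\textup{\textbf{(A$_C$)}}}
\newcommand{\Ad}{\textup{\textbf{(A$_D$)}}}
\newcommand{\Aq}{\textup{\textbf{(A$_Q$)}}}

\title{Power Forward Performance in Constrained Semimartingale Markets:\\
A Short Proof of the Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bo, Capponi and Zhou that
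characterizes power forward investment performance processes (FIPPs) in a
semimartingale market with convex portfolio constraints. One factorization of
the performance process gives sufficiency. For necessity, we test the optimal
wealth by adding a second wealth process to it. The sum is always admissible,
and this single device shows both that the optimal investor is never ruined and
that her strategy is a pointwise maximizer. The proof uses no
$\sigma$-localization, no transfer of admissibility between measures, and no
continuity of the local objective function.
\end{abstract}

\section{Introduction}

In the portfolio problem of Merton \cite{Merton}, preferences are prescribed at
a terminal date and propagated backward. The forward criteria of Musiela and
Zariphopoulou \cite{MZ}, and the related horizon-unbiased utilities of
Henderson and Hobson \cite{HH}, dispense with that date. A random utility field
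is a forward investment performance process, or FIPP, when it is a
supermartingale along every admissible wealth process and a martingale along
one of them.

In semimartingale markets, \v{Z}itkovi\'c \cite{Zitkovic} describes such fields
by duality. Choulli and Ma \cite{CM} parametrize those of power type through
minimal Hellinger densities, for locally bounded prices and unconstrained
portfolios. Bo, Capponi and Zhou \cite[Theorem 3.3]{BCZ} allow unbounded jumps
and convex constraints. Their theorem says that $p^{-1}e^{D_t}x^p$ is a FIPP
exactly when the optimal strategy maximizes an explicit concave function, the
maximum offsets the drift of $e^D$, and a certain stochastic exponential is a
true martingale. The closest result for a fixed horizon is the Bellman equation
of Nutz \cite{Nutz}. Both \cite{BCZ} and \cite{Nutz} draw on the theory of
drift rates and $\sigma$-localization in Karatzas and Kardaras \cite{KK}.

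In this paper, we prove the theorem of \cite{BCZ}, in its full generality, from
two observations. The first is that the performance process factors into a
local martingale and an exponential of finite variation for all the strategies
that need to be examined. The second is that adding a nonnegative constrained
wealth process to an admissible one preserves admissibility, because utility is
increasing. Adding cash to the optimal wealth rules out ruin. Adding a fund
that trades only when some portfolio has a better drift shows that there is no
such portfolio.

The ingredients have precedents. The factorization is a multiplicative
compensation in the sense of L\'epingle and M\'emin \cite{LM}; see \v{C}ern\'y
and Ruf \cite{CR}, who also treat powers of stochastic exponentials. The
one-sided bound on jumps in its proof is the idea behind the supermartingale
criterion of \cite{KK}. Comparing drifts along a measurable selection is the
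method of \cite{Nutz}, and excluding ruin by infinite marginal utility at zero
is classical. Herdegen, Hobson and Jerome \cite{HHJ} add a small multiple of
the candidate optimal wealth to a competitor in order to simplify verification
in Merton's problem. Our contribution is to use such sums for necessity, and
the shorter proof that results. Remark~\ref{rem:compare} lists the steps that
are saved.

Section~\ref{sec:model} sets up the market. Section~\ref{sec:main} states and
proves the characterization. The three auxiliary lemmas are proved in the
Appendix. Our notation for stochastic calculus is that of \cite{JS}.

\medskip
\noindent\textbf{List of symbols}

\smallskip
\noindent{\small
\begin{tabular}{ll}
\hline
$\cP$, $\tilde{\cP}$ & The predictable $\sigma$-algebra, and
  $\cP\otimes\mathcal{B}(\R^n)$\\
a.e. & Outside a $P\otimes dt$-null subset of $\Omega\times[0,\infty)$\\
$H\cdot Y$, $W*\mu$ & Integrals against a semimartingale and a random measure\\
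$\cE(Y)$, $Y^c$ & Stochastic exponential and continuous martingale part of $Y$\\
$Y^{\pm}$, $Y_-$ & Positive and negative parts, and left limit, of $Y$\\
\hline
\end{tabular}}

\section{The Model}\label{sec:model}

The framework is that of \cite{BCZ}. We recall the market in
Section~\ref{sec:market}, the performance criterion in Section~\ref{sec:fipp},
and the budget constraint in Section~\ref{sec:budget}.
Section~\ref{sec:tools} states two general results that we use. The space
$(\Omega,\cF,(\cF_t)_{t\ge0},P)$ satisfies the usual conditions, and $\cF_0$ is
trivial.

\subsection{Semimartingale market model}\label{sec:market}

Returns are given by an $\R^n$-valued semimartingale $R$ with $R_0=0$ and jump
measure $\mu$. Relative to a truncation function $h$, its characteristics are
$(\int_0^\cdot b_t\,dt,\int_0^\cdot c_t\,dt,F_t(du)\,dt)$. A predictable
$R$-integrable process $\pi$ and an initial capital $x>0$ generate the wealth
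$X^{\pi,x}:=x\cE(\pi\cdot R)$, which is the unique solution of
\begin{equation}\label{eq:wealth}
X=x+(X_-\pi)\cdot R.
\end{equation}
If $\pi^\top\Delta R\ge-1$, then $X$ and $X_-$ are strictly positive before the
first time at which $\pi^\top\Delta R=-1$, and $X$ vanishes from that time on.

\subsection{Admissible trading strategies and FIPP}\label{sec:fipp}

Fix $p\in(-\infty,0)\cup(0,1)$ and a scalar semimartingale $D$. Let $\mu^D$ be
its jump measure, with compensator $\nu^D$, and suppose that its
characteristics relative to a truncation function $h^D$ are
$(\int_0^\cdot b^D_t\,dt,\int_0^\cdot c^D_t\,dt,F^D_t(dv)\,dt)$. We study the
field
\begin{equation}\label{eq:U}
U_t(x):=p^{-1}e^{D_t}x^p,\qquad t\ge0,\ x>0.
\end{equation}
At $x=0$ it takes its limiting value, which is $0$ for $p>0$ and $-\infty$ for
$p<0$. The portfolio constraint is a predictable set-valued process $\cC$. We
assume:
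\begin{itemize}
\item[\Ac] Every $\cC_t(\omega)\subset\R^n$ is a compact convex set
containing $0$.
\item[\Ad] $D$ is exponentially special, that is,
$|e^v-1-h^D(v)|*\nu^D$ is finite.
\end{itemize}

\begin{definition}[Admissible strategies]
A predictable $R$-integrable process $\pi$ is \emph{feasible} if it takes
values in $\cC$ and $\pi^\top\Delta R\ge-1$. It is \emph{admissible}, written
$\pi\in\Gamma$, if in addition $U(X^{\pi,x})^-$ is of class (DL) under $P$ for
every $x>0$.
\end{definition}

By homogeneity, it suffices to check one $x$. For $p<0$, admissibility forces
$X^{\pi,x}>0$. For $p>0$, an admissible strategy may lead to ruin.

\begin{definition}[FIPP]
The field $U$ is a \emph{$P$-FIPP with optimal strategy} $\pi^*\in\Gamma$ if,
for every $x>0$, the process $U(X^{\pi,x})$ is a $P$-supermartingale for all
$\pi\in\Gamma$ and a $P$-martingale for $\pi=\pi^*$.
\end{definition}

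The general definition also asks that $U_t$ be increasing and concave, which is
automatic for \eqref{eq:U}.

\subsection{Budget constraint}\label{sec:budget}

The natural constraint of \cite{KK} is the convex set
\[
\cC_0:=\{y\in\R^n;\ F(\{u;\ 1+y^\top u<0\})=0\},
\]
which contains $0$. Compensating $\I_{\{1+\pi^\top u<0\}}*\mu$ shows that a
predictable $\pi$ satisfies $\pi^\top\Delta R\ge-1$ if and only if
$\pi\in\cC_0$ a.e. The graph of $\cC_0$ lies in $\tilde{\cP}$ by Fubini's
theorem for kernels. So does the graph of $\cC$, because
$\operatorname{dist}(y,\cC_t(\omega))$ is predictable in $(\omega,t)$ and
continuous in $y$.

\subsection{Two standard results}\label{sec:tools}

Besides the basic calculus in \cite{JS}, we need the following facts. Put
$\chi(z):=z\I_{\{|z|\le1\}}$.
\begin{itemize}
\item[\textbf{(S1)}] \emph{Characteristics of a stochastic integral}
(\cite[Lemma 3]{KS}; see also \cite[Section III.6]{JS}). If $R$ has
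differential characteristics $(b,c,F)$ and $\pi$ is $R$-integrable, then
\[
\pi\cdot R=K+\int_0^\cdot b^\pi_t\,dt+\{\pi^\top u-\chi(\pi^\top u)\}*\mu,
\qquad
b^\pi:=\pi^\top b+\int\{\chi(\pi^\top u)-\pi^\top h(u)\}F(du),
\]
where $K$ is a local martingale with $K^c=\pi\cdot R^c$.

\item[\textbf{(S2)}] \emph{Measurable selection.} For $S\in\tilde{\cP}$, there
are a set $G\in\cP$ and a predictable process $\eta$ such that
$(\omega,t,\eta_t(\omega))\in S$ for all $(\omega,t)\in G$, while
$\{y;\ (\omega,t,y)\in S\}$ is empty for a.e.\ $(\omega,t)\notin G$.
\end{itemize}
Statement (S2) combines the projection theorem and the von Neumann--Aumann
selection theorem \cite[Theorems III.22 and III.23]{CV}. These give a
universally measurable projection and selector, which we modify on a null set.

\section{Power FIPP: Characterization}\label{sec:main}

Section~\ref{sec:decomp} introduces the quantities in which the result is
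expressed. Section~\ref{sec:char} contains the theorem and its proof.

\subsection{Multiplicative decomposition of the random field}\label{sec:decomp}

\begin{lemma}\label{lem:decomp}
Under \Ad, we have $e^D=e^{D_0}\cE(M)e^V$, where
$M:=D^c+(e^v-1)*(\mu^D-\nu^D)$ is a $P$-local martingale with $\Delta M>-1$,
and
\[
V:=\int_0^\cdot r_t\,dt,\qquad
r:=b^D+\frac{c^D}{2}+\int\{e^v-1-h^D(v)\}F^D(dv).
\]
\end{lemma}

The remaining hypothesis of \cite[Theorem 3.3]{BCZ} is:
\begin{itemize}
\item[\Aq] $\cE(M)$ is the density process of a probability measure
$Q^M\sim P$.
\end{itemize}
Let $\alpha$ be predictable with
$\langle M^c,R^c\rangle=\int_0^\cdot c_t\alpha_t\,dt$, and let
$\xi:=1+M^P_\mu(\Delta M\,|\,\tilde{\cP})$. By Girsanov's theorem
\cite[III.3.24]{JS}, $R$ has differential characteristics $(b^M,c,F^M)$ under
$Q^M$, where
\[
b^M:=b+c\alpha+\int h(u)(\xi(u)-1)F(du),\qquad F^M(du):=\xi(u)F(du).
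\]
Under $Q^M$, its continuous martingale part is
$R^{M,c}:=R^c-\int_0^\cdot c_t\alpha_t\,dt$, and $\mu$ has compensator
$\nu^M:=F^M_t(du)\,dt$. We take versions for which $F$ and $F^M$ integrate
$|u|^2\wedge1$ at every $(\omega,t)$.

For $y\in\cC_0$, set
\begin{equation}\label{eq:Phi}
\Phi^M_p(y):=y^\top b^M+\frac{p-1}{2}y^\top cy
+\int\Big\{\frac{(1+y^\top u)^p-1}{p}-y^\top h(u)\Big\}F^M(du).
\end{equation}
The integrand is concave in $y$ and is $O(|u|^2)$ near $u=0$. As a function of
$u$, it is bounded below if $p>0$ and bounded above if $p<0$. Hence $\Phi^M_p$
is a concave function with values in $\R\cup\{\operatorname{sign}(p)\infty\}$.
It is $\tilde{\cP}$-measurable by Fubini's theorem. Finally, for
$\pi\in\Gamma$, put $W^\pi(u):=(1+\pi^\top u)^p-1$ and
\begin{equation}\label{eq:Z}
Z^\pi:=\cE\big(p\pi\cdot R^{M,c}+W^\pi*(\mu-\nu^M)\big)\,\cE(M),
\end{equation}
whenever the two stochastic integrals exist under $Q^M$.

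\subsection{Characterization of $U$ as a $P$-FIPP}\label{sec:char}

\begin{theorem}[Bo, Capponi and Zhou {\cite[Theorem 3.3]{BCZ}}]\label{thm:main}
Assume \Ac, \Ad\ and \Aq, and let $\pi^*\in\Gamma$. Then $U$ is a $P$-FIPP with
optimal strategy $\pi^*$ if and only if
\begin{itemize}
\item[\textup{(i)}] $Z^{\pi^*}$ is a $P$-martingale;
\item[\textup{(ii)}]
$\Phi^M_p(\pi^*)=\sup_{y\in\cC\cap\cC_0}\Phi^M_p(y)$ a.e.;
\item[\textup{(iii)}]
$\sup_{y\in\cC\cap\cC_0}\Phi^M_p(y)
+p^{-1}\big\{b^D+\frac12c^D+\int(e^v-1-h^D(v))F^D(dv)\big\}=0$ a.e.
\end{itemize}
\end{theorem}

Write $g:=\Phi^M_p+r/p$. Since $\pi^*\in\cC\cap\cC_0$ a.e., conditions (ii) and
(iii) together say that
\begin{equation}\label{eq:bellman}
g(\pi^*)=0\quad\text{and}\quad\sup_{y\in\cC\cap\cC_0}g(y)\le0\qquad\text{a.e.}
\end{equation}
The next two lemmas are the observations announced in the introduction.

\begin{lemma}[Factorization]\label{lem:factor}
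Let $\pi\in\Gamma$, $x>0$ and $X:=X^{\pi,x}$. Suppose that either
\begin{itemize}
\item[\textup{(a)}] $g(\pi)\le0$ a.e., or
\item[\textup{(b)}] $X>0$ and $U(X)$ is a $P$-supermartingale.
\end{itemize}
Then $\int_0^\cdot|g_t(\pi_t)|\,dt$ is finite, $Z^\pi$ is a well-defined
$P$-local martingale, and
\begin{equation}\label{eq:factor}
U(X)=U_0(x)\,Z^\pi\exp\Big(p\int_0^\cdot g_t(\pi_t)\,dt\Big).
\end{equation}
Consequently,
\begin{equation}\label{eq:drift}
U(X)-\int_0^\cdot e^{D_t}X_t^p\,g_t(\pi_t)\,dt
\quad\text{is a $P$-local martingale.}
\end{equation}
\end{lemma}

\begin{lemma}[Adding wealth]\label{lem:sum}
Let $\pi^*\in\Gamma$, let $\pi$ be feasible, and let $z>0$. With $0/0:=0$,
define
\[
\hat X:=X^{\pi^*,1}+X^{\pi,z},\qquad
w:=X^{\pi,z}_-/\hat X_-,\qquad
\hat\pi:=(1-w)\pi^*+w\pi.
\]
Then $\hat\pi\in\Gamma$ and $\hat X=X^{\hat\pi,1+z}$.
\end{lemma}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{thm:main}}}]
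The whole argument takes place under $P$.

\smallskip
$\Longrightarrow$ Let $U$ be a FIPP with optimal strategy $\pi^*$, and write
$X^*:=X^{\pi^*,1}$.

\smallskip
\emph{Step 1: $X^*>0$.} Only $p\in(0,1)$ needs an argument. For
$\varepsilon>0$, Lemma~\ref{lem:sum} with $\pi=0$ shows that $X^*+\varepsilon$
is an admissible wealth process. Since $E[U_t(X_t^*)]=U_0(1)$,
\[
U_0(1)+\varepsilon^pE\big[U_t(1)\I_{\{X^*_t=0\}}\big]
\le E\big[U_t(X^*_t+\varepsilon)\big]
\le U_0(1+\varepsilon)\le(1+\varepsilon)U_0(1).
\]
Subtract $U_0(1)$, divide by $\varepsilon^p$ and let $\varepsilon\downarrow0$.
This gives $P(X^*_t=0)=0$ for every $t$. As zero is absorbing, $X^*>0$.

\smallskip
\emph{Step 2: $g(\pi^*)=0$ a.e., and \textup{(i)} holds.}
Lemma~\ref{lem:factor}(b) now applies to $\pi^*$. Because $U(X^*)$ is a
martingale, the integral in \eqref{eq:drift} is a continuous local martingale
of finite variation, so it vanishes. Thus $g(\pi^*)=0$ a.e., and
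\eqref{eq:factor} shows that $Z^{\pi^*}=U(X^*)/U_0(1)$ is a martingale.

\smallskip
\emph{Step 3: $\sup_{\cC\cap\cC_0}g\le0$ a.e.} Fix $k\in\mathbb{N}$, and let
$G$ and $\eta$ be given by (S2) for
\[
S:=\{(\omega,t,y);\ y\in(\cC\cap\cC_0)_t(\omega),\ |y|\le k,\
g_t(\omega,y)>0\}.
\]
As $k$ is arbitrary, it suffices to show that $G$ is null. The strategy
$\pi:=\eta\I_G$ is bounded and takes values in $\cC\cap\cC_0$, so it is
feasible. Apply Lemma~\ref{lem:sum} with $z=1$. Then $\hat X\ge X^*>0$, and
$U(\hat X)$ is a supermartingale. By \eqref{eq:drift} and the uniqueness of the
Doob--Meyer decomposition, $g(\hat\pi)\le0$ a.e. On the other hand, concavity
and Step~2 give
\[
g(\hat\pi)\ge(1-w)g(\pi^*)+wg(\pi)>0\qquad\text{a.e.\ on }G\cap\{w>0\}.
\]
Hence $w=0$, that is, $X^{\pi,1}_-=0$, a.e.\ on $G$. Since $\pi=0$ off $G$, the
integrand $X^{\pi,1}_-\pi$ in \eqref{eq:wealth} vanishes a.e. Its integral is
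then zero, because the characteristics of $R$ are absolutely continuous in
time. So $X^{\pi,1}\equiv1$. But $X^{\pi,1}_-=0$ a.e.\ on $G$, and therefore
$G$ is null. This proves \eqref{eq:bellman}.

\smallskip
$\Longleftarrow$ Assume (i) and \eqref{eq:bellman}. Then
Lemma~\ref{lem:factor}(a) applies to every $\pi\in\Gamma$, and
$Y:=U(X^{\pi,x})$ is a local supermartingale by \eqref{eq:drift}. Let
$(\tau_k)$ be a localizing sequence. For $s\le t$, let $k\to\infty$ in
\[
E[Y_{t\wedge\tau_k}\,|\,\cF_s]\le Y_{s\wedge\tau_k}.
\]
The negative parts $Y^-_{t\wedge\tau_k}$ converge in $L^1$ by admissibility,
and Fatou's lemma applies to the positive parts. Thus
$E[Y_t\,|\,\cF_s]\le Y_s$, and the case $s=0$ shows that $Y_t$ is integrable.
So $Y$ is a supermartingale. Finally, \eqref{eq:factor} gives
$U(X^{\pi^*,x})=U_0(x)Z^{\pi^*}$, which is a martingale by (i).
\end{proof}

\begin{remark}[Comparison with earlier proofs]\label{rem:compare}
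The proof in \cite{BCZ} first moves the admissible class and the FIPP property
from $P$ to $Q^M$, using an $\varepsilon$--$\delta$ description of class (DL)
(Lemmas 3.2 and A.1 there). It then verifies the supermartingale property
separately for each sign of $p$, by results on semimartingales with nonpositive
drift rate. Here uniform integrability is used only under $P$, and verification
is one application of Fatou's lemma to \eqref{eq:drift}.

For necessity, the passage from admissible strategies to a pointwise supremum
is asserted without argument in the proof of \cite[Lemma 3.4]{BCZ}, and ruin is
not discussed. Nutz \cite{Nutz} carries out this passage for a fixed horizon,
with strictly positive wealth and no class (DL) requirement. He pastes
strategies on predictable sets, allows infinite drift rates, and analyzes the
local objective function in an appendix to construct a measurable maximizing
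sequence. Step~3 replaces these arguments. It uses only that $g$ is concave and
measurable, and the selected strategy need neither be admissible nor avoid
ruin.

Some such device is needed, since even $\pi=0$ can be inadmissible. Let $p<0$,
$\cC=[0,1]$, $R_t=\zeta(t-1)^+$ and $D=-pR$, where $\zeta\ge0$ is
$\cF_1$-measurable and $E[e^{-p\zeta}]=\infty$. Then
$U(X^{\pi,x})=U_0(x)\exp(-p(1-\pi)\cdot R)$ is nonincreasing, and it is
constant for $\pi=1$. So $U$ is a FIPP, although $U_2(1)$ is not integrable.
\end{remark}

\begin{remark}[Hypotheses that can be weakened]
Compactness in \Ac\ can be replaced by the requirement that the graph of $\cC$
lie in $\tilde{\cP}$, with no change in the proof. In particular, $\cC=\R^n$ is
covered.

Assumption \Aq\ enters only through Lemma~\ref{lem:factor}, whose hypotheses
are preserved by stopping and whose conclusions are local. Without \Aq, choose
bounded stopping times $\sigma_k\uparrow\infty$ that reduce $\cE(M)$, and apply
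that lemma to $(R^{\sigma_k},D^{\sigma_k})$ with the measure
$\cE_{\sigma_k}(M)\,dP$. The theorem therefore remains true, with the integrals
in \eqref{eq:Z} defined on each $[0,\sigma_k]$ under that measure.
\end{remark}

\section*{Appendix: Proofs of Auxiliary Results}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\begin{proof}[\textup{\textbf{Proof of Lemma~\ref{lem:decomp}}}]
By It\^o's formula and the canonical representation of $D$, the process
$e^{D-D_0}$ is the stochastic exponential of
\[
\int_0^\cdot\big(b^D_t+\tfrac12c^D_t\big)dt+D^c+h^D*(\mu^D-\nu^D)
+\{e^v-1-h^D(v)\}*\mu^D.
\]
By \Ad, the last term can be compensated, and the sum becomes $M+V$. Since $V$
is continuous and of finite variation, $\cE(M+V)=\cE(M)e^V$ and
$\Delta M=e^{\Delta D}-1>-1$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Lemma~\ref{lem:factor}}}]
We work under $Q^M$. Recall that $\pi^\top\Delta R\ge-1$, with strict
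inequality if $p<0$. Hence $W^\pi$ is defined and finite outside a set charged
by neither $\mu$ nor $\nu^M$. Put
\[
N:=V+p\pi\cdot R+\frac{p(p-1)}{2}\int_0^\cdot\pi_t^\top c_t\pi_t\,dt
+\{W^\pi(u)-p\pi^\top u\}*\mu.
\]
The last sum converges absolutely, since its terms are
$O(|\pi^\top\Delta R|^2)$ for small $\pi^\top\Delta R$. We have
$1+\Delta N=(1+\pi^\top\Delta R)^p$, and the Dol\'eans-Dade product formula
gives $\cE(N)=e^V\cE(\pi\cdot R)^p$. In case of ruin, both sides vanish from
the same time on. By Lemma~\ref{lem:decomp},
\begin{equation}\label{eq:UN}
U(X)=U_0(x)\,\cE(M)\,\cE(N).
\end{equation}
Apply (S1) with the characteristics $(b^M,c,F^M)$, and set
\[
a:=r+pb^\pi+\frac{p(p-1)}{2}\pi^\top c\pi,\qquad
\varphi(u):=W^\pi(u)-p\chi(\pi^\top u).
\]
Then $\int_0^\cdot|a_t|\,dt$ and $|\varphi|*\mu$ are finite. By the definition
of $N$ and by \eqref{eq:Phi},
\begin{equation}\label{eq:N}
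N=pK+\int_0^\cdot a_t\,dt+\varphi*\mu,\qquad
a+\int\varphi\,dF^M=p\,g(\pi)\quad\text{a.e.}
\end{equation}
We claim that $|\varphi|*\nu^M$ is finite.

Suppose first that $p>0$ and (a) holds. Since $\varphi\ge-2$, the process
$\varphi^-*\mu$ has bounded jumps. It is thus locally integrable, and
$\varphi^-*\nu^M$ is finite. By \eqref{eq:N} and (a),
$\varphi^+*\nu^M\le\varphi^-*\nu^M+\int_0^\cdot|a_t|\,dt$, which gives the
claim.

Otherwise $p<0$ or (b) holds. Then $X>0$, and $U_\tau(X_\tau)$ is
$P$-integrable for every bounded stopping time $\tau$, by admissibility or by
optional sampling, respectively. By \eqref{eq:UN}, $\cE_\tau(N)$ is
$Q^M$-integrable. For $\tau:=k\wedge\inf\{t;\ \cE_t(N)>k\}$ we have
$\sup_{t\le\tau}\cE_t(N)\le k+\cE_\tau(N)$. Hence $\cE(N)$ is special by
\cite[I.4.23]{JS}. So is $N=(1/\cE(N)_-)\cdot\cE(N)$, the integrand being
locally bounded. By \eqref{eq:N} and the same result, $|\varphi|*\mu$ is
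locally integrable, which again gives the claim.

The claim and \eqref{eq:N} show that $\int_0^\cdot|g_t(\pi_t)|\,dt$ is finite,
and that
\[
\tilde N:=N-p\int_0^\cdot g_t(\pi_t)\,dt=pK+\varphi*\mu-\varphi*\nu^M
\]
is a $Q^M$-local martingale. Its continuous part is $p\pi\cdot R^{M,c}$ and its
jumps are $W^\pi(\Delta R)$. As $\nu^M$ has no atoms in time, the integral
$W^\pi*(\mu-\nu^M)$ exists and is, by its definition \cite[II.1.27]{JS}, the
purely discontinuous part of $\tilde N$. Therefore $Z^\pi=\cE(\tilde N)\cE(M)$,
which is a $P$-local martingale by \cite[III.3.8]{JS}. Now \eqref{eq:UN} reads
as \eqref{eq:factor}. Integration by parts gives \eqref{eq:drift}, because
$pU(X)=e^DX^p$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Lemma~\ref{lem:sum}}}]
The weight $w$ is predictable and lies in $[0,1]$. Hence $\hat\pi$ is
$R$-integrable, satisfies $\hat\pi^\top\Delta R\ge-1$, and takes values in the
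convex set $\cC$. Since
$\hat X_-\hat\pi=X^{\pi^*,1}_-\pi^*+X^{\pi,z}_-\pi$, adding the two wealth
equations \eqref{eq:wealth} gives $\hat X=X^{\hat\pi,1+z}$. Finally,
$\hat X\ge X^{\pi^*,1}$ and $U$ is increasing, so
$U(\hat X)^-\le U(X^{\pi^*,1})^-$. Thus $U(\hat X)^-$ is of class (DL).
\end{proof}

\end{document}
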